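\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\betti}{\beta^{(2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Adapted cocycles and weak normality]{Adapted cocycles and a short proof of the Bader--Furman--Sauer vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Furman and Sauer deduce the vanishing of $L^2$-Betti numbers of a group from their vanishing for intersections of conjugates of a subgroup. We give a short proof of their theorem. A single induction shows that each cohomology class contains a cocycle whose values are fixed by such intersections, and the hypothesis forces these values to be zero. The argument needs no spectral sequence, no co-induction and no affiliated operators.
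\end{abstract}

\maketitle

\section{Introduction}

Vanishing of $L^2$-Betti numbers passes from a subgroup to the ambient group under conditions much weaker than normality. In degree one this is a result of J.~Peterson and A.~Thom~\cite[Theorem~5.6]{PT}. U.~Bader, A.~Furman and R.~Sauer~\cite{BFS} found a criterion in all degrees and applied it to special linear groups and to Thompson's groups. The purpose of this note is to give a simpler proof of their criterion.

Throughout, $\Gamma$ is a countable discrete group, and modules are left modules.

\begin{definition}\label{def: adapted}
Let $\Lambda<\Gamma$ be a subgroup. For $\omega=(\gamma_0,\ldots,\gamma_k)\in\Gamma^{k+1}$ put
\[
	\Lambda_\omega:=\gamma_0\Lambda\gamma_0^{-1}\cap\ldots\cap\gamma_k\Lambda\gamma_k^{-1}.
\]
A \emph{$k$-cochain} with values in a $\bbZ\Gamma$-module $M$ is a map $c\colon\Gamma^{k+1}\to M$ that is equivariant for the diagonal action by left translation. We call $c$ \emph{adapted} if $c(\omega)$ is fixed by $\Lambda_\omega$ for every $\omega\in\Gamma^{k+1}$.
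\end{definition}

The theorem in question is~\cite[Theorem~1.3]{BFS}. The groups called $\Lambda^\omega$ there become our $\Lambda_\omega$ upon inverting the entries of $\omega$.

\begin{theorem}[Bader--Furman--Sauer]\label{thm: main}
Let $\Lambda<\Gamma$ and $n\ge0$. If $\betti_i(\Lambda_\omega)=0$ whenever $i,k\ge 0$, $i+k\le n$ and $\omega\in\Gamma^{k+1}$, then
\[
	\betti_0(\Gamma)=\ldots=\betti_n(\Gamma)=0.
\]
\end{theorem}

We work with a module $E$ whose cohomology detects the vanishing of $L^2$-Betti numbers (Section~\ref{sec: l2}). The hypotheses with $i\ge1$ imply that every class in $H^m(\Gamma,E)$, $m\le n$, contains an adapted cocycle. Those with $i=0$ imply that an adapted cocycle is zero. The point is to run the induction on the first of these two statements alone. It makes no assumption on $H^0$, so its hypothesis survives the ordinary dimension shift through an injective module, which does not involve~$\Lambda$. This is Proposition~\ref{prop: adapted}.

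Let us compare this with the earlier arguments. The proof in~\cite{BFS} shifts dimension through a tower of modules obtained by repeated co-induction from $\Lambda$. It controls the cohomology of all the intersections with coefficients in this tower by a three-parameter lemma, which rests on Mackey's formula and Shapiro's lemma. The passage to $L^2$-Betti numbers uses the von Neumann regularity, the self-injectivity and the dimension theory of the algebra $\calU(\Gamma)$ of affiliated operators.

Alternatively, one can let $\Gamma$ act on the contractible complex with set of $k$-simplices $(\Gamma/\Lambda)^{k+1}$, whose stabilizers are the groups $\Lambda_\omega$, and apply the spectral sequence of equivariant homology~\cite[VII.7]{Brown}. R.~Sauer and W.~Thumann use this spectral sequence for a related vanishing theorem~\cite{ST}. K.~Li, C.~L\"oh, M.~Moraschini, R.~Sauer and M.~Uschold~\cite{LLMSU} obtain combination theorems of the same kind from iterated mapping cones of projective resolutions. On this route the deduction is brief, and the work lies in the general theorem that assembles the homology of a group from that of the stabilizers.

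The proof below does without all of these tools. From group cohomology it takes only the long exact coefficient sequence. From $L^2$-theory it takes only the definition of L\"uck's dimension and its behavior under induction.

\begin{remark}
Several ideas are borrowed. In degree one the proof amounts to the argument of Peterson and Thom, who in turn credit S.~Popa for the use of weak normality: once a crossed homomorphism vanishes on $\Lambda$, its value at $\gamma$ is fixed by $\Lambda\cap\gamma\Lambda\gamma^{-1}$. The induction follows the pattern of the classical proof of the higher inflation-restriction sequence~\cite[VII.6]{Serre}. Indeed, Proposition~\ref{prop: adapted} is akin to the surjectivity of inflation, and for non-normal subgroups of finite groups this circle of ideas goes back to I.~Adamson~\cite{Adamson} and E.~Snapper~\cite{Snapper}. Detecting $L^2$-Betti numbers by an injective coefficient module is an idea of Thom~\cite{Thom}. What we contribute is the formulation in terms of adapted cocycles and the resulting proof.
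\end{remark}

Since the coset space $\Gamma/\Lambda$ plays no role, the same proof applies to systems of subgroups indexed by the cells of any contractible free $\Gamma$-complex. We record this in Section~\ref{sec: applications}.

\section{$L^2$-cohomology}\label{sec: l2}

Let $L(\Gamma)$ be the group von Neumann algebra. We use L\"uck's definition
\[
	\betti_i(\Gamma)=\dim_{L(\Gamma)}H_i(\Gamma,L(\Gamma))
\]
and two foundational facts.
\begin{enumerate}
\item The dimension of an $L(\Gamma)$-module is defined as the supremum of the von Neumann dimensions of its finitely generated projective submodules \cite[Section~6.1]{Lueck}. As the trace is faithful, it is positive if and only if there is a non-zero such submodule.
\item For a subgroup $\Delta<\Gamma$ the functor $L(\Gamma)\otimes_{L(\Delta)}-$ is exact and preserves dimension~\cite[Theorem~6.29]{Lueck}. Consequently,
\[
	\betti_i(\Delta)=\dim_{L(\Gamma)}H_i(\Delta,L(\Gamma)).
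\]
\end{enumerate}

Let $E$ be the injective hull of the $L(\Gamma)$-module $L(\Gamma)$. So $E$ is an injective $L(\Gamma)$-module containing $L(\Gamma)$, and each non-zero submodule of $E$ meets $L(\Gamma)$ non-trivially. We view $E$ as a $\bbZ\Gamma$-module through $\bbZ\Gamma\subset L(\Gamma)$.

With $\calU(\Gamma)$ in place of $E$ the next lemma is well known; compare \cite[Section~2]{PT} and \cite[Lemma~2.1]{BFS}. For $E$ it follows directly from the two facts above.

\begin{lemma}\label{lem: detect}
For every subgroup $\Delta<\Gamma$, including $\Gamma$ itself, and every $i\ge0$,
\[
	\betti_i(\Delta)=0\quad\Longleftrightarrow\quad H^i(\Delta,E)=0.
\]
\end{lemma}

\begin{proof}
Put $N=H_i(\Delta,L(\Gamma))$, and let $P_*$ be a free $\bbZ\Delta$-resolution of $\bbZ$. Since
$\hom_{\bbZ\Delta}(P_*,E)=\hom_{L(\Gamma)}(L(\Gamma)\otimes_{\bbZ\Delta}P_*,E)$
and $E$ is injective, we have
\[
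	H^i(\Delta,E)\cong\hom_{L(\Gamma)}(N,E).
\]
By (1) and (2) we must show that there is a non-zero homomorphism $N\to E$ if and only if $N$ has a non-zero finitely generated projective submodule.

Such a submodule admits a non-zero homomorphism to $L(\Gamma)\subset E$, and this extends to a homomorphism $N\to E$. Conversely, the image of a non-zero homomorphism $\phi\colon N\to E$ contains some $0\ne a\in L(\Gamma)$. It then contains the spectral projection $p=\chi_{[\varepsilon,\infty)}(a^*a)\in L(\Gamma)a$, which is non-zero for small $\varepsilon>0$. The submodule $L(\Gamma)p\subset\phi(N)$ is projective, so it lifts to an isomorphic submodule of~$N$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

We compute $H^*(\Gamma,M)$ from the cochains of Definition~\ref{def: adapted}, with the usual differential $dc(\omega)=\sum_j(-1)^jc(\partial_j\omega)$, where $\partial_j$ deletes the $j$-th entry. Clearly,
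\begin{equation}\label{eq: system}
	\Lambda_{\gamma\omega}=\gamma\Lambda_\omega\gamma^{-1}
	\qquad\text{and}\qquad
	\Lambda_\omega\subset\Lambda_{\partial_j\omega}.
\end{equation}
By the second relation, $dc$ is adapted whenever $c$ is.

\subsection{Existence of adapted cocycles}

\begin{prop}\label{prop: adapted}
Let $m\ge0$, and let $M$ be a $\bbZ\Gamma$-module such that
\[
	H^{m-k}(\Lambda_\omega,M)=0\quad\text{for all $0\le k<m$ and $\omega\in\Gamma^{k+1}$.}
\]
Then every class in $H^m(\Gamma,M)$ contains an adapted cocycle.
\end{prop}

\begin{proof}
We use induction on $m$. A $0$-cocycle is constant with $\Gamma$-invariant value, hence adapted.

Let $m\ge1$, and choose an exact sequence $0\to M\to I\to Q\to0$ of $\bbZ\Gamma$-modules with $I$ injective. For any subgroup $\Delta<\Gamma$ the module $I$ remains injective over $\bbZ\Delta$, because $\bbZ\Gamma$ is free over $\bbZ\Delta$. So the connecting map
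\[
	\delta\colon H^i(\Delta,Q)\to H^{i+1}(\Delta,M)
\]
is surjective for $i=0$ and bijective for $i\ge1$. Taking $\Delta=\Lambda_\omega$, we see that $Q$ satisfies the hypothesis for $m-1$. Taking $\Delta=\Gamma$, we conclude by induction that a given class in $H^m(\Gamma,M)$ equals $\delta[q]$ for an adapted cocycle $q\colon\Gamma^m\to Q$.

For $\omega\in\Gamma^m$ the hypothesis with $k=m-1$ reads $H^1(\Lambda_\omega,M)=0$. Hence $q(\omega)\in Q^{\Lambda_\omega}$ has a lift $b(\omega)\in I^{\Lambda_\omega}$. Choose such a lift for one $\omega$ in each orbit of the free $\Gamma$-set $\Gamma^m$, and extend equivariantly. By~\eqref{eq: system} this defines an adapted cochain $b\colon\Gamma^m\to I$ lifting $q$. Then $db$ is adapted. By the definition of $\delta$, it takes values in $M$ and represents $\delta[q]$.
\end{proof}

\subsection{Conclusion of the proof}

Let $0\le m\le n$. The assumption of Theorem~\ref{thm: main} and Lemma~\ref{lem: detect} give
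\[
	H^{m-k}(\Lambda_\omega,E)=0\quad\text{for all $0\le k\le m$ and $\omega\in\Gamma^{k+1}$.}
\]
By the cases $k<m$ and Proposition~\ref{prop: adapted}, every class in $H^m(\Gamma,E)$ contains an adapted cocycle $c$. By the case $k=m$,
\[
	c(\omega)\in E^{\Lambda_\omega}=H^0(\Lambda_\omega,E)=0\quad\text{for every $\omega\in\Gamma^{m+1}$.}
\]
Thus $H^m(\Gamma,E)=0$, and $\betti_m(\Gamma)=0$ by Lemma~\ref{lem: detect}.\qed

\section{Applications}\label{sec: applications}

The only properties of the groups $\Lambda_\omega$ that entered the proof are those in~\eqref{eq: system}. This leads to a version of the theorem in which far fewer subgroups have to be examined.

\begin{theorem}\label{thm: cells}
Let $X$ be a contractible free $\Gamma$-CW-complex, and let $m\ge 0$. Suppose that to each cell $\sigma$ a subgroup $\Lambda_\sigma<\Gamma$ is assigned in such a way that
\begin{enumerate}
\item $\Lambda_{\gamma\sigma}=\gamma\Lambda_\sigma\gamma^{-1}$ for every $\gamma\in\Gamma$;
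\item $\Lambda_\sigma\subset\Lambda_\tau$ whenever $\tau$ occurs in the cellular boundary of $\sigma$;
\item $\betti_{m-k}(\Lambda_\sigma)=0$ for every $k$-cell $\sigma$ with $k\le m$.
\end{enumerate}
Then $\betti_m(\Gamma)=0$.
\end{theorem}

\begin{proof}
Orient the cells equivariantly, and let $X_k$ be the free $\Gamma$-set of $k$-cells. The equivariant maps $X_k\to M$ with the cellular differential compute $H^*(\Gamma,M)$. Call such a map $c$ adapted if $\Lambda_\sigma$ fixes $c(\sigma)$ for all $\sigma$. As $X$ is connected, $0$-cocycles are constant. Section~\ref{sec: proof} now applies word for word, with $X_k$ in place of $\Gamma^{k+1}$ and with (1) and (2) in place of~\eqref{eq: system}.
\end{proof}

If the $m$-skeleton of $X$ is cocompact, then (3) consists of finitely many conditions up to conjugacy. If the $1$-skeleton of $X$ is a Cayley graph and $m=1$, one recovers a case of~\cite[Theorem~5.6]{PT}: we have $\betti_1(\Gamma)=0$ if $\betti_1(\Lambda)=0$ and $\Lambda\cap s\Lambda s^{-1}$ is infinite for all $s$ in a non-empty generating set. The following example shows that, in higher degrees as well, Theorem~\ref{thm: cells} can make use of subgroups to which Theorem~\ref{thm: main} does not apply.

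\begin{example}
Let $F$ be the free group on $a,b$, let $d\ge2$, and let $\Lambda=\langle a\rangle^d<\Gamma=F^d$. The conjugate of $\Lambda$ by $(b,\ldots,b)$ meets $\Lambda$ trivially, so $\Lambda$ fails the hypothesis of Theorem~\ref{thm: main} for every $n\ge1$. Let $X$ be the product of $d$ Cayley trees of $F$. For a cube $\sigma$, let $\Lambda_\sigma$ be the intersection of the groups $\gamma\Lambda\gamma^{-1}$ over the vertices $\gamma\in\Gamma$ of $\sigma$. A $k$-cube projects to a vertex in $d-k$ of the factors, so $\Lambda_\sigma$ is infinite abelian for $k<d$. All $L^2$-Betti numbers of such a group vanish~\cite{CG}. Theorem~\ref{thm: cells} therefore gives $\betti_m(F^d)=0$ for $m<d$, in agreement with the K\"unneth formula.
\end{example}

\end{document}
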